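\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prp}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{ex}[lm]{Example}
\newtheorem{df}[lm]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Csat}{\textup{\textsc{Csat}}}
\newcommand{\MCsat}{\textup{\textsc{MCsat}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\PT}{\textup{\textsf{P}}}
\newcommand{\RP}{\textup{\textsf{RP}}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\typ}{\operatorname{typ}}

\begin{document}

\title[Multi-valued circuits without quotients]
{Satisfiability in multi-valued circuits\\ without passing to quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idziak and Krzaczkowski proved that a finite algebra from a congruence modular variety is a direct product of a nilpotent algebra and a lattice-like one, unless circuit satisfiability is \NP-complete over some quotient of the algebra. They asked whether the quotient can be replaced by the algebra itself. This was later confirmed for Malcev algebras. We prove it for all finite algebras from congruence modular varieties.

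As a consequence we obtain unconditional \PT{} versus \NP-complete dichotomies: for the simultaneous satisfiability of many circuits in the whole congruence modular setting, and for circuit satisfiability over algebras in this setting that have prime power order or generate a congruence distributive variety. On the algorithmic side, assuming the Constant Degree Hypothesis, we enlarge the class of nilpotent algebras over which circuit satisfiability is known to be solvable in randomized polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The difficulty of satisfying a Boolean circuit depends on the gates it may use. The general problem is \NP-complete, while circuits with only monotone or only affine gates are easy to handle. Over a larger finite domain, a choice of gates is the same thing as a finite algebra $\m A$. A circuit with variables and constants on its inputs computes polynomials of $\m A$, and satisfying it means solving an equation.

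\begin{itemize}
\item[] $\Csat(\m A)$\\
Given polynomials $g_1,g_2$ of $\m A$, presented by a circuit, decide whether $g_1(\bar x)=g_2(\bar x)$ has a solution in $\m A$.
\smallskip
\item[] $\MCsat(\m A)$\\
Given polynomials $g_1,\dots,g_k$ of $\m A$, presented by a circuit, decide whether $g_1(\bar x)=\dots=g_k(\bar x)$ has a solution in $\m A$.
\end{itemize}

The classification of these problems was started by P.~Idziak and J.~Krzaczkowski \cite{IK}. They worked in congruence modular varieties, a setting that contains groups, rings, quasigroups, lattices and all their expansions. Their main theorem says that an algebra either has a very special direct decomposition or has a \emph{quotient} with \NP-complete $\Csat$.

The second alternative does not determine the complexity of $\Csat(\m A)$. An equation solvable modulo a congruence need not be solvable in $\m A$. In fact, outside congruence modular varieties, a tractable algebra can have an \NP-complete quotient \cite[Example 2.8]{IK}. Problem~4 of \cite{IK} therefore asks whether the quotients can be removed from the theorem.

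Our main goal is to show that they can. We also extend the algorithmic half of that theorem.

\section{The results}

All algebras whose circuits we consider are finite and have finitely many basic operations. Following \cite{IK}, we call an algebra \emph{DL-like} if it is a subdirect product of algebras polynomially equivalent to the $2$-element lattice. One-element algebras count as DL-like. An algebra from a congruence modular variety is \emph{supernilpotent} if it is a direct product of nilpotent algebras of prime power order. Our starting point is the following.

\begin{thm}[{\cite[Theorem 2.9]{IK}}]\label{thm-ik}
Let $\m A$ be a finite algebra in a congruence modular variety.
\begin{enumerate}
\item Either $\m A\cong\m N\times\m D$ with $\m N$ nilpotent and $\m D$ DL-like, or $\Csat(\m A/\theta)$ is \NP-complete for some congruence $\theta$.
\item If $\m A\cong\m N\times\m D$ with $\m N$ supernilpotent and $\m D$ DL-like, then $\Csat(\m A/\theta)\in\PT$ for every congruence $\theta$.
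\end{enumerate}
\end{thm}

The closest later result is due to Idziak, Kawa\l{}ek and Krzaczkowski. It removes the quotient from (1) in the presence of a Malcev term.

\begin{thm}[\cite{IKK22}]\label{thm-malcev}
If a finite algebra $\m A$ has a Malcev term and is not nilpotent, then $\Csat(\m A)$ is \NP-complete.
\end{thm}

A Malcev term excludes all local lattice behavior, and to our knowledge the general case has remained open. Recently Idziak, Kawa\l{}ek, Krzaczkowski and Wei\ss{} \cite{IKKW26} obtained a decomposition theorem, valid in all congruence modular varieties, for the variant of $\Csat$ in which each variable has a list of allowed values. Hardness of that variant does not imply hardness of $\Csat$.

Part (2) has been extended as well. Tractable nilpotent algebras that are not supernilpotent were found in \cite{IKK18}. A more general algorithm \cite{IKK25} relies on the Constant Degree Hypothesis (CDH) of Barrington, Straubing and Th\'erien \cite{BST}, recalled in Section~\ref{sec-back}. To compare it with ours, note that all classes of a congruence of a nilpotent algebra $\m N$ have the same size. So for $\alpha\leq\beta$ we can write $|\beta:\alpha|$ for the number of $\alpha$-classes in a $\beta$-class. We regard $1$ as a power of every prime.

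\begin{df}\label{df-thin}
A congruence $\tau$ of a finite nilpotent algebra is \emph{thin} if there are congruences $\delta_1,\dots,\delta_k\leq\tau$ such that the numbers $|\tau:\delta_j|$ are powers of pairwise different primes and $|\delta_1\wedge\dots\wedge\delta_k:0|$ is a prime power.
\end{df}

In these terms, \cite{IKK25} shows under CDH that $\Csat(\m N)\in\RP$ whenever the total congruence $1_{\m N}$ is thin. A nilpotent algebra $\m N$ has \emph{supernilpotent rank at most $2$} if $\m N/\sigma$ is supernilpotent for some $\sigma$ which is a join of congruences with classes of prime power size. For higher ranks, superpolynomial lower bounds were derived in \cite{IKK20,Kom21} from the Exponential Time Hypothesis. Refutations of that hypothesis have recently been announced (see \cite{SH}), and nothing below depends on it.

We can now state our main result.

\begin{thm}\label{thm-main}
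Let $\m A$ be a finite algebra in a congruence modular variety.
\begin{enumerate}
\item Either $\m A\cong\m N\times\m D$ with $\m N$ nilpotent and $\m D$ DL-like, or $\Csat(\m A)$ itself is \NP-complete.
\item Assume CDH. If $\m A$ has such a decomposition and $1_{\m N}$ is a join of thin congruences, then $\Csat(\m A)\in\RP$. This applies whenever $\m N$ has supernilpotent rank at most $2$ and $|N|$ has at most two prime divisors.
\end{enumerate}
\end{thm}

Part (1) uses no unproved hypothesis. It turns several partial classifications into complete ones.

\begin{cor}\label{cor-main}
Let $\m A$ be a finite algebra in a congruence modular variety.
\begin{enumerate}
\item $\MCsat(\m A)$ is in \PT{} if $\m A$ is a direct product of an affine algebra and a DL-like algebra, and is \NP-complete otherwise.
\item If $\m A$ generates a congruence distributive variety, then $\Csat(\m A)$ is in \PT{} if $\m A$ is DL-like, and is \NP-complete otherwise.
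\item If $|A|$ is a prime power, then $\Csat(\m A)$ is in \PT{} if $\m A$ is a direct product of a nilpotent algebra and a DL-like algebra, and is \NP-complete otherwise.
\item For each congruence $\theta$, the problem $\Csat(\m A/\theta)$ has a polynomial time Turing reduction to $\Csat(\m A)$.
\end{enumerate}
\end{cor}

Thus Problem~4 of \cite{IK} has a positive answer for both $\Csat$ and $\MCsat$. Item (4) gives a positive answer to Problem~3 there, on lifting hardness from quotients, provided that Turing reductions are allowed. Moreover, Kompatscher \cite{Kom22} gave a quasipolynomial time algorithm for $\Csat$ over nilpotent algebras, assuming that bounded depth circuits of modular counting gates need exponential size to compute conjunctions. Under that conjecture, Theorem~\ref{thm-main}(1) shows that in congruence modular varieties $\Csat(\m A)$ is always either quasipolynomial or \NP-complete.

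The proof of part (1) needs a new reduction. The basic reduction for lattice behavior in \cite{IK} places the two sides of an equation in sets $\set{a,b}$ and $\set{b,c}$, so that both sides must equal $b$. When such sets are lifted from a quotient they may become disjoint. We keep only the set $\set{a,b}$. The other side of our equation is a long composition of unary polynomials, depending on parameters, which sends $b$ to $b$ only if every factor permutes a certain fixed set. With J\'onsson operations we show that this permutation test can express ``not both'', which suffices to encode $3$-\textsc{Sat}.

Part (2) is not a consequence of \cite{IKK25} and direct products, as the next example shows. It is verified in Section~\ref{sec-easy}.

\begin{ex}\label{ex-36}
There is a directly indecomposable nilpotent Malcev algebra $\m N$ of order $36$ and supernilpotent rank at most $2$ in which $1_{\m N}$ is not thin.
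\end{ex}

The following table summarizes the situation. All entries refer to the algebra itself.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
 & tractable & \NP-complete\\ \hline\hline
$\Csat$ & supernilpotent $\times$ DL-like: \PT{} \cite{IK} & not (nilpotent $\times$ DL-like)\\
 & join of thin $\times$ DL-like: \RP{} under CDH & \\ \hline
$\MCsat$ & affine $\times$ DL-like: \PT{} \cite{IK} & all other algebras\\ \hline
\end{tabular}
\end{center}

We do not close the gap for nilpotent algebras, and two questions about them remain.

\begin{prob}
Which nilpotent algebras of supernilpotent rank $2$, whose order has three or more prime divisors, have $\Csat$ in \RP{} under CDH?
\end{prob}

\begin{prob}
Does Corollary~\ref{cor-main}(4) hold with many-one reductions for nilpotent algebras?
\end{prob}

\section{Background material}\label{sec-back}

We use commutator theory as presented in \cite{FM} and tame congruence theory as presented in \cite{HM}. Any fixed polynomial of $\m A$ may be used as a gate, since this increases the size of a circuit by a constant factor only. Both $\Csat(\m A)$ and $\MCsat(\m A)$ are clearly in \NP.

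Every prime quotient $\alpha\prec\beta$ of a finite algebra in a congruence modular variety has type $\m 2$, $\m 3$ or $\m 4$, and it is Abelian exactly when its type is $\m 2$. Projective prime quotients have the same type. We write $\typ\set{\m A}$ for the set of types occurring in $\m A$. By a \emph{minimal set} we mean an $(\alpha,\beta)$-minimal set for some $\alpha\prec\beta$. We need the following facts from \cite[Chapters 2, 4 and Theorem 8.5]{HM}.

\begin{prp}\label{prp-tct}
Let $\m A$ be a finite algebra in a congruence modular variety with $\typ\set{\m A}=\set{\m 4}$.
\begin{enumerate}
\item Every minimal set $U$ has two elements and is the range of an idempotent unary polynomial $e_U$. The induced algebra $\m A|_U$ is polynomially equivalent to a lattice.
\item Any two different elements are separated by a unary polynomial whose range is a minimal set.
\item The graph on $A$ whose edges are the minimal sets is connected.
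\end{enumerate}
\end{prp}

From \cite[Chapters 6 and 7]{FM} we take the next facts.

\begin{prp}\label{prp-comm}
In a congruence modular variety:
\begin{enumerate}
\item a solvable congruence permutes with every congruence, and a solvable algebra has a Malcev term;
\item if $\m N$ is nilpotent with a Malcev term $d$, then every map $x\mapsto d(x,a,b)$ is a permutation of $N$, and any two classes of a congruence of $\m N$ have the same size.
\end{enumerate}
\end{prp}

By J\'onsson's theorem \cite{Jon}, a variety is congruence distributive if its free algebra on three generators has a distributive congruence lattice. Kazda, Kozik, McKenzie and Moore \cite{KKMM} proved that such a variety has \emph{directed J\'onsson terms}, that is, terms $d_1,\dots,d_n$ satisfying
\[
\begin{array}{ll}
d_k(x,y,x)=x & \text{for } 1\leq k\leq n,\\
d_1(x,x,y)=x,&\\
d_k(x,y,y)=d_{k+1}(x,x,y) & \text{for } 1\leq k<n,\\
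d_n(x,y,y)=y.&
\end{array}
\]

One step in the proof of Theorem~\ref{thm-ik} does not involve quotients, and we use it as it stands.

\begin{thm}[{\cite[Corollary 6.5]{IK}}]\label{thm-split}
For a finite algebra $\m A$ in a congruence modular variety, $\Csat(\m A)$ is \NP-complete unless $\m A\cong\m A_2\times\m A_4$ with $\typ\set{\m A_2}\subseteq\set{\m 2}$ and $\typ\set{\m A_4}\subseteq\set{\m 4}$.
\end{thm}

The remaining notions are needed only in Section~\ref{sec-algo}. A \emph{program} over $\m A$ consists of a circuit with one output, a set of accepting values, and an instruction $(\xi,u,v)$ for each input gate. Here $\xi$ is a Boolean variable, and the gate receives $u\in A$ if $\xi=0$ and $v\in A$ if $\xi=1$. Constants are treated as instructions with $u=v$. A Boolean word is accepted if the resulting output is an accepting value. The size of a program is the size of its circuit.

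An $\AND_d\circ\MOD_m\circ\MOD_p$ circuit has conjunctions of at most $d$ inputs on its first level, gates counting modulo $m$ on the second, and one output gate counting modulo a prime $p$. \emph{CDH} states that for fixed $d,m,p$ such circuits need size $2^{\Omega(n)}$ to compute the conjunction of $n$ variables.

\begin{thm}[{\cite[Theorem 1.4]{IKK25}}]\label{thm-prog}
Let $\m M$ be a finite nilpotent algebra in a congruence modular variety. Suppose that $\m M/\rho$ is supernilpotent and that $|\rho:0|$ is a power of a prime $p$. Then there are $d,m,c$ such that every Boolean function computed by a program of size $\ell$ over $\m M$ has an $\AND_d\circ\MOD_m\circ\MOD_p$ circuit of size $O(\ell^c)$.
\end{thm}

\section{Preliminary observations}\label{sec-easy}

The first two lemmas are standard applications of commutator theory, and we include their proofs for completeness. Let $\m A$ be a finite algebra in a congruence modular variety. Denote by $\m F_k(\m A)$ the algebra of $k$-ary polynomial operations of $\m A$. It contains the constants, so it is a subdirect power of $\m A$. We claim that
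\begin{itemize}
\item[(4.1)] $\typ\set{\m F_k(\m A)}\subseteq\typ\set{\m A}$.
\end{itemize}
Indeed, let $\eta_1,\dots,\eta_r$ be the projection kernels, and put $\lambda_0=1$ and $\lambda_j=\lambda_{j-1}\wedge\eta_j$. The interval from $\lambda_j$ to $\lambda_{j-1}$ transposes to an interval above $\eta_j$. So a maximal chain through the $\lambda_j$ has only types from $\typ\set{\m A}$. By modularity every prime quotient is projective to one in this chain.

\begin{lm}\label{lm-jonsson}
If $\m A$ is a finite algebra in a congruence modular variety and $\typ\set{\m A}=\set{\m 4}$, then $\m A$ has polynomials satisfying the directed J\'onsson identities.
\end{lm}

\begin{proof}
By (4.1), $\m F_3(\m A)$ has no Abelian prime quotient. Hence its congruences satisfy $[\alpha,\alpha]=\alpha$, and therefore $[\alpha,\beta]=\alpha\wedge\beta$. The commutator distributes over joins, so the congruence lattice of $\m F_3(\m A)$ is distributive. After naming all elements of $A$ by constants, $\m F_3(\m A)$ becomes the free algebra on three generators in the variety generated by the expanded algebra. This variety thus has directed J\'onsson terms, and they are polynomials of $\m A$.
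\end{proof}

\begin{lm}\label{lm-star}
Let $\m A=\m A_2\times\m A_4$ be a finite algebra in a congruence modular variety, with $\typ\set{\m A_2}\subseteq\set{\m 2}$ and $\typ\set{\m A_4}\subseteq\set{\m 4}$. Then the operation
\[
(x_2,x_4)*(y_2,y_4)=(x_2,y_4)
\]
is a polynomial of $\m A$. Consequently every congruence of $\m A$ is a product congruence, and $\Csat$ and $\MCsat$ over either factor have many-one reductions to the same problem over $\m A$.
\end{lm}

\begin{proof}
For $i=2,4$ let $\theta_i$ be the kernel of the natural map from $\m F_2(\m A)$ onto $\m F_2(\m A_i)$. Clearly $\theta_2\wedge\theta_4=0$. By (4.1) all prime quotients above $\theta_i$ have type $\m i$, so $\theta_2\vee\theta_4=1$. The interval below $\theta_4$ now transposes to the interval above $\theta_2$. Thus $\theta_4$ is solvable and permutes with $\theta_2$. It follows that some element of $\m F_2(\m A)$ is $\theta_2$-related to the first projection and $\theta_4$-related to the second. This element is $*$.

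An equivalence relation preserved by $*$ is a product of equivalence relations. To reduce an instance over a factor, lift its constants arbitrarily to $\m A$ and fix $c\in A$. Then replace each output $g$ by $g*c$ in the case of $\m A_2$, and by $c*g$ in the case of $\m A_4$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex-36}]
Expand the group $\mathbb Z_6\times\mathbb Z_6$ by the unary operation $f$ with $f(x,u)=(0,1)$ if $x=0$ and $f(x,u)=(0,0)$ otherwise. We identify congruences with their zero classes. The subgroup $K=\set 0\times\mathbb Z_6$ is a central congruence whose quotient is polynomially equivalent to $\mathbb Z_6$. It is the join of its subgroups of orders $2$ and $3$, which are also congruences. So the algebra is nilpotent, of rank at most $2$.

A congruence containing $(x,u)$ with $x\neq0$ contains $f(0,0)-f(x,u)=(0,1)$. Thus every congruence is comparable with $K$, which rules out a nontrivial direct decomposition. It also follows that every congruence of prime power index contains $K$. Since $|K|=6$, the total congruence is not thin.
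\end{proof}

\section{Testing by permutations}\label{sec-test}

In this section $\m A$ is any finite algebra with polynomials $d_1,\dots,d_n$ satisfying the directed J\'onsson identities. A nonempty set $X\subseteq A$ is an \emph{ideal} if $d_k(x,y,z)\in X$ for all $k$, all $x,z\in X$ and all $y\in A$. This is a version of the J\'onsson ideals of Kiss and Valeriote \cite{KV}. The next proposition is the core of the paper. Its first step is modeled on the arguments about twin polynomials in tame congruence theory (see e.g.\ \cite{KK}).

\begin{prp}\label{prp-test}
Let $T\subseteq V$ be ideals and let $b\in V\setminus T$. Then there are an element $t_0\in T$, a relation $R\subseteq A^2$ and a ternary polynomial $q$ with the following properties.
\begin{enumerate}
\item $R$ contains $(b,t_0)$ and $(t_0,b)$, and is disjoint from $T\times T$.
\item Let $c_1,c'_1,\dots,c_m,c'_m\in A$, and put $s_0=b$ and $s_i=q(s_{i-1},c_i,c'_i)$. Then $s_m\in V$. Moreover, $s_m=b$ if and only if $(c_i,c'_i)\in R$ for all $i$.
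\end{enumerate}
\end{prp}

\begin{proof}
Let $\mathcal M$ be the monoid of unary polynomials $h$ with $h(T)\subseteq T$ and $h(V)\subseteq V$. Among the idempotent members of $\mathcal M$ that fix $b$, choose $e$ with range $W=e(A)$ of the least possible size. The set $W$ contains $b$ and meets $T$, so $|W|\geq2$. Put $r=|W|!$. Call $h\in\mathcal M$ \emph{regular} if $eh$ permutes $W$. We first show that regularity depends only on the value at $b$.

\begin{itemize}
\item[(5.1)] If $h,h'\in\mathcal M$, $h$ is regular and $h(b)=h'(b)$, then $h'$ is regular.
\end{itemize}

The polynomial $u=(eh)^{r-1}eh'$ lies in $\mathcal M$, has its range inside $W$, and satisfies $u(b)=(eh)^r(b)=b$. By the choice of $e$, an idempotent power of $u$ has range exactly $W$, so it is the identity on $W$. Hence $u$ is injective on $W$, and so is $eh'$. This proves (5.1).

\medskip
A polynomial $p(y,z_1,\dots,z_k)$ is a \emph{test} if $p(\cdot,\bar c)\in\mathcal M$ for every $\bar c\in A^k$. A relation is \emph{testable} if it has the form
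\[
\set{\bar c\in A^k : p(\cdot,\bar c)\text{ is regular}}
\]
for a test $p$. For example, the test $p(y,\bar z)=y$ gives $A^k$.

\begin{itemize}
\item[(5.2)] Testable relations are closed under intersections, and under preimages by maps $A^l\to A^k$ whose coordinates are polynomials.
\end{itemize}

For preimages, substitute the polynomials for $z_1,\dots,z_k$. For the intersection of the relations given by $p$ and $p'$, use the test $p(ep'(y,\bar z),\bar z)$. It works because a composition of self-maps of the finite set $W$ is a permutation exactly when each of them is.

\begin{itemize}
\item[(5.3)] There is a testable set $Q\subseteq A$ with $b\in Q$ and $Q\cap T=\emptyset$.
\end{itemize}

By (5.2) it suffices to find, for each $t\in T$, a testable set that contains $b$ but not $t$. As $T$ and $V$ are ideals containing $t$, the polynomials $h_k(y)=d_k(y,y,t)$ lie in $\mathcal M$. The first of them is the identity. Let $k$ be the largest index for which $h_k$ is regular, and put
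\[
p(y,z)=d_k(y,z,t).
\]
This is a test, again because $T$ and $V$ are ideals. Since $p(b,b)=h_k(b)$, the polynomial $p(\cdot,b)$ is regular by (5.1). On the other hand, $p(y,t)=d_k(y,t,t)$ equals $h_{k+1}(y)$ if $k<n$, and is constant if $k=n$. In neither case is $p(\cdot,t)$ regular. This proves (5.3).

\medskip
For $t\in T$ let $\mathcal F(t)$ be the family of testable subsets of $A$ that contain both $b$ and $t$. Choose $t_0\in T$ for which $\mathcal F(t_0)$ is maximal under inclusion, and put $Z=\bigcap\mathcal F(t_0)$. The set $Z$ is testable and contains $b$ and $t_0$. For $t\in Z\cap T$ we have $\mathcal F(t)\supseteq\mathcal F(t_0)$, so the two families are equal. Therefore:

\begin{itemize}
\item[(5.4)] A testable set that contains $b$ but not $t_0$ is disjoint from $Z\cap T$.
\end{itemize}

We have $d_n(b,t_0,t_0)=t_0\notin Q$. Let $j$ be the least index with $d_j(b,t_0,t_0)\notin Q$. The element $d_j(b,b,t_0)$ equals $b$ if $j=1$ and $d_{j-1}(b,t_0,t_0)$ otherwise, so it lies in $Q$. By (5.2) the relation
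\[
S=\set{(z,z')\in A^2 : d_j(b,z,z')\in Q}
\]
is testable, and we have
\[
(b,t_0)\in S,\qquad (t_0,t_0)\notin S,\qquad (z,b)\in S\ \text{ for all } z\in A.
\]

\begin{itemize}
\item[(5.5)] If $t,t'\in Z\cap T$, then $(t,t')\notin S$.
\end{itemize}

The testable set $\set{z:(z,t_0)\in S}$ contains $b$ but not $t_0$, so (5.4) gives $(t,t_0)\notin S$. Hence the testable set $\set{z':(t,z')\in S}$ also contains $b$ but not $t_0$. A second application of (5.4) gives (5.5).

\medskip
The relation $R=S\cap(Z\times Z)$ is testable by (5.2), and by (5.5) it satisfies (1). Let $p(y,z,z')$ be a test for $R$, and let $q$ be the $r$-fold iterate of $ep$ in the variable $y$. Each $q(\cdot,c,c')$ belongs to $\mathcal M$ and has its range inside $W$. On $W$ it is the identity if $(c,c')\in R$, and it is not injective otherwise.

In (2) we have $s_m=h(b)$, where $h\in\mathcal M$ is the composition of the maps $q(\cdot,c_i,c'_i)$. Thus $s_m\in V$. If all the pairs lie in $R$, then $h(b)=b$. Conversely, suppose that $h(b)=b$. Comparing $h$ with the identity in (5.1), we see that $h$ is regular. So each of its factors is injective on $W$, and all the pairs lie in $R$.
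\end{proof}

\section{Lattice behavior without quotients}\label{sec-lattice}

In the next two lemmas $\m A$ is a finite algebra in a congruence modular variety with $\typ\set{\m A}=\set{\m 4}$. For a minimal set $U$, let $P_U$ be the set of unary polynomials whose range is exactly $U$. Note that for $g\in P_U$ and any unary polynomial $p$, the composition $gp$ is either constant or in $P_U$.

\begin{lm}\label{lm-dl}
Suppose that, for every minimal set $U$, each member of $P_U$ is the identity on $U$. Then $\m A$ is DL-like.
\end{lm}

\begin{proof}
We first show that $P_U=\set{e_U}$. Suppose that $f,g\in P_U$ are different. They agree on $U$, so Proposition~\ref{prp-tct}(3) gives a minimal set $U'=\set{u,v}$ with $f(u)=g(u)$ and $f(v)\neq g(v)$. As $|U|=2$, exactly one of $f,g$ separates $u$ from $v$. Say $f(u)\neq f(v)$ and $g(u)=g(v)$. Then $fe_{U'}$ is in $P_U$, so it is the identity on $U$, and therefore $e_{U'}(U)=U'$. It follows that $e_{U'}g$ is in $P_{U'}$, so it is the identity on $U'$. This contradicts $g(u)=g(v)$.

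Now for every unary polynomial $p$ the map $e_Up$ is constant or equal to $e_U$. Hence the kernel $\eta_U$ of $e_U$ is preserved by unary polynomials, and so it is a congruence. The set $U$ is a transversal of $\eta_U$. If we identify $A/\eta_U$ with $U$, the polynomials of $\m A/\eta_U$ become the maps $e_Up|_U$, with $p$ a polynomial of any arity. These are the operations of $\m A|_U$. So $\m A/\eta_U$ is polynomially equivalent to the $2$-element lattice. Finally, the congruences $\eta_U$ intersect to $0$ by Proposition~\ref{prp-tct}(2).
\end{proof}

\begin{lm}\label{lm-hard}
Suppose that $U=\set{a,b}$ is a minimal set and that $f(b)=a$ for some $f\in P_U$. Then $\Csat(\m A)$ is \NP-complete.
\end{lm}

\begin{proof}
Let $\wedge,\vee$ be polynomials acting on $U$ as the lattice operations for the order $a<b$. Choose $\varphi\in P_U$ for which $T=\varphi^{-1}(b)$ is minimal under inclusion. Let
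\[
\Phi=\bigwedge_i\,(\ell^i_1\vee\ell^i_2\vee\ell^i_3)
\]
be an instance of $3$-\textsc{Sat} in the variables $\xi_1,\dots,\xi_m$. We distinguish two cases. The first is the situation of \cite[Lemma 8.1(3)]{IK}.

\medskip\noindent
\textsc{Case 1.} Some $g\in P_U$ does not take the value $b$ on $T$.

\smallskip
In $\Phi$ replace each literal $\xi_j$ by $\varphi(x_j)$ and each literal $\neg\xi_j$ by $g(x_j)$, and equate the resulting polynomial to $b$. A satisfying assignment gives a solution, by taking $x_j\in T$ for true $\xi_j$ and $x_j\in g^{-1}(b)$ for false $\xi_j$. Conversely, a solution gives a satisfying assignment, by making $\xi_j$ true exactly when $x_j\in T$.

\medskip\noindent
\textsc{Case 2.} Every $g\in P_U$ takes the value $b$ somewhere on $T$.

\smallskip
For each $g\in P_U$ the polynomial $\varphi\wedge g$ now takes both values, so it lies in $P_U$. The minimality of $T$ gives
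\begin{itemize}
\item[(6.1)] $g(T)=\set b$ for every $g\in P_U$.
\end{itemize}
In particular $b\notin T$, since $f(b)=a$. Define a quasiorder on $A$ by
\[
x\sqsubseteq y \quad\text{iff}\quad g(x)\leq g(y)\ \text{ for all } g\in P_U.
\]
It is preserved by unary polynomials, and hence, by transitivity, by all polynomials. Let $d_1,\dots,d_n$ be the polynomials from Lemma~\ref{lm-jonsson}. If $c\sqsubseteq x$ and $c\sqsubseteq z$, then $c=d_k(c,y,c)\sqsubseteq d_k(x,y,z)$. So every set ${\uparrow}c=\set{x:c\sqsubseteq x}$ is an ideal.

By (6.1) we have $T={\uparrow}t$ for every $t\in T$, and $T$ is contained in $V={\uparrow}b$. Moreover $a\notin V$, as witnessed by $e_U$. Thus
\begin{itemize}
\item[(6.2)] $T\subseteq V$ are ideals, $b\in V\setminus T$ and $U\cap V=\set b$.
\end{itemize}

Take $t_0$, $R$ and $q$ from Proposition~\ref{prp-test}. Introduce a separate variable $x_\ell$ for each of the $2m$ literals $\ell$. Put $s_0=b$ and $s_j=q(s_{j-1},x_{\xi_j},x_{\neg\xi_j})$, and consider the equation
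\[
\bigwedge_i\Bigl(\varphi(x_{\ell^i_1})\vee\varphi(x_{\ell^i_2})\vee\varphi(x_{\ell^i_3})\Bigr)=s_m.
\]
Its circuit has size linear in the size of $\Phi$.

Given an assignment satisfying $\Phi$, let $x_\ell=t_0$ for the true literals and $x_\ell=b$ for the false ones. The left side equals $b$, because $\varphi(t_0)=b$. Each pair $(x_{\xi_j},x_{\neg\xi_j})$ is $(t_0,b)$ or $(b,t_0)$, so the right side equals $b$ too.

Conversely, take any solution. The left side lies in $U$ and the right side lies in $V$, so both equal $b$ by (6.2). From the left side we see that every clause has a literal $\ell$ with $x_\ell\in T$. From the right side we see that all pairs $(x_{\xi_j},x_{\neg\xi_j})$ are in $R$, and hence outside $T\times T$. So the literals $\ell$ with $x_\ell\in T$ can be made true simultaneously, and this satisfies $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
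Suppose that $\Csat(\m A)$ is not \NP-complete, and write $\m A\cong\m A_2\times\m A_4$ as in Theorem~\ref{thm-split}. By Lemma~\ref{lm-star}, $\Csat$ is not \NP-complete over either factor. The algebra $\m A_2$ is solvable, so it has a Malcev term, and it is nilpotent by Theorem~\ref{thm-malcev}. If $\m A_4$ is nontrivial, then Lemma~\ref{lm-hard} shows that it satisfies the assumption of Lemma~\ref{lm-dl}. So $\m A_4$ is DL-like.
\end{proof}

\section{Randomized algorithms}\label{sec-algo}

Throughout this section $\m N$ is a finite nilpotent algebra with a Malcev term $d$. As in \cite{IKKW22,IKK25}, the algorithm samples Boolean encodings of assignments, and its correctness comes from turning a lower bound for conjunctions into a lower bound on the density of solutions. The new point is that we do this inside the classes of one thin congruence at a time. The auxiliary algebra used for this purpose is a variant of a construction of Mayr and Szendrei \cite{MS}.

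A \emph{$\tau$-program} is a program over $\m N$ in which every instruction $(\xi,u,v)$ has $(u,v)\in\tau$.

\begin{lm}\label{lm-dense}
Assume CDH, and let $\tau$ be thin. There is a constant $c$ such that every $\tau$-program of size at most $\ell$, where $\ell\geq2$, accepts either no word or at least an $\ell^{-c}$ fraction of all words.
\end{lm}

\begin{proof}
Let $C_1,\dots,C_s$ be the $\tau$-classes, and fix $o_i\in C_i$. We define an algebra $\m M$ on $C_1\times\dots\times C_s$. One of its operations is $d$, acting coordinatewise. Further, let $f$ be a $k$-ary basic operation of $\m N$ and let $\bar\imath=(i_1,\dots,i_k)$. Then $f$ maps $C_{i_1}\times\dots\times C_{i_k}$ into a single class $C_i$. We give $\m M$ the operation $f_{\bar\imath}(y^1,\dots,y^k)$ whose $i$-th coordinate is $f(y^1_{i_1},\dots,y^k_{i_k})$ and whose $j$-th coordinate is $o_j$ for $j\neq i$.

\begin{itemize}
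\item[(7.1)] $\m M$ satisfies the assumptions of Theorem~\ref{thm-prog}.
\end{itemize}

The algebra $\m M$ has a Malcev operation. Each congruence $\alpha\leq\tau$ of $\m N$, applied coordinatewise, gives a congruence $\alpha^*$ of $\m M$. Put $\gamma_0=1_{\m N}$, $\gamma_{l+1}=[1_{\m N},\gamma_l]$ and $\alpha_l=\tau\wedge\gamma_l$. Then $[1_{\m N},\alpha_l]\leq\alpha_{l+1}$. Each coordinate of a term operation of $\m M$ is a polynomial of $\m N$ in the coordinates of the arguments. Checking the term condition in each coordinate, we get $[1_{\m M},\alpha_l^*]\leq\alpha_{l+1}^*$. Since $\alpha_0^*=1_{\m M}$ and $\alpha_l=0$ for large $l$, the algebra $\m M$ is nilpotent.

Take the $\delta_j$ from Definition~\ref{df-thin} and put $\rho=\bigwedge_j\delta_j^*$. Then $|\rho:0|=|\bigwedge_j\delta_j:0|^s$ is a prime power. The algebra $\m M/\rho$ embeds into $\prod_j\m M/\delta_j^*$. The orders $|\tau:\delta_j|^s$ of the factors are pairwise coprime prime powers, and each divides $|M/\rho|$ by Proposition~\ref{prp-comm}(2). So the embedding is onto and $\m M/\rho$ is supernilpotent. This proves (7.1).

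\medskip
In a $\tau$-program, the values of each gate stay in one class $C_i$ for all input words. Storing these values in the $i$-th coordinate, and replacing each gate $f$ by the appropriate $f_{\bar\imath}$, we obtain an equivalent program of the same size over $\m M$. So Theorem~\ref{thm-prog} and CDH give a constant $c$ such that

\begin{itemize}
\item[(7.2)] if a $\tau$-program of size at most $\ell$ computes the conjunction of $k$ variables, then $2^k\leq\ell^c$.
\end{itemize}

Now suppose that a $\tau$-program of size at most $\ell$ accepts a fraction $\varepsilon>0$ of all words. As long as at least two words are accepted, pick a variable on which the accepted words do not all agree, and fix it to a value taken by at most half of them. The accepted fraction stays positive and does not increase. We end with a $\tau$-program in some number $k$ of variables that accepts exactly one word, so $2^{-k}\leq\varepsilon$. After swapping $u$ and $v$ in suitable instructions, it computes the conjunction. By (7.2), $\varepsilon\geq\ell^{-c}$.
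\end{proof}

\begin{thm}\label{thm-rp}
Assume CDH. If $1_{\m N}=\tau_1\vee\dots\vee\tau_r$ with all $\tau_j$ thin, then $\Csat(\m N)\in\RP$.
\end{thm}

\begin{proof}
Fix $o\in N$. Let $u_1,\dots,u_L$ list first the elements of $o/\tau_1$, then those of $o/\tau_2$, and so on. Put
\[
w_0=o,\qquad w_i=d(y_i,o,w_{i-1}),
\]
where the input $y_i$ has the instruction $(\xi_i,o,u_i)$. Note that $\xi_i=0$ gives $w_i=w_{i-1}$.

Every $z\in N$ is a value of $w_L$. Indeed, congruences of $\m N$ permute, so there are $o=z_0,z_1,\dots,z_r=z$ with $(z_{j-1},z_j)\in\tau_j$. By Proposition~\ref{prp-comm}(2), the map $y\mapsto d(y,o,z_{j-1})$ sends $o/\tau_j$ onto $z_{j-1}/\tau_j$. So switching on one variable in the $j$-th part of the list takes us from $z_{j-1}$ to $z_j$.

By the same proposition, an equation $g_1=g_2$ is equivalent to $d(g_1,g_2,o)=o$. Substitute a copy of $w_L$, with fresh Boolean variables, for each variable of $d(g_1,g_2,o)$, and let $o$ be the only accepting value. The resulting program has size $\ell$ linear in the input, and it accepts some word exactly when the equation has a solution. Divide its Boolean variables into $r$ blocks, according to the part of the list they refer to. Fixing all variables outside the $j$-th block leaves a $\tau_j$-program.

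Suppose that some word is accepted. Starting from this word, replace the blocks one after another by independent uniformly random ones. Let $c$ be a constant that works in Lemma~\ref{lm-dense} for all the $\tau_j$. If the current word is accepted, then the next one is accepted with probability at least $\ell^{-c}$. The last word is uniformly distributed, so at least an $\ell^{-cr}$ fraction of all words is accepted. Hence trying $O(\ell^{cr})$ random words finds a solution with probability at least $1/2$ whenever one exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
An equation is solvable in $\m N\times\m D$ exactly when its projections are solvable in both factors. So the first assertion follows from Theorems~\ref{thm-rp} and~\ref{thm-ik}(2).

Now let $|N|=p^aq^b$ with $p\neq q$, and let $\sigma$ witness that the rank is at most $2$. As congruences of $\m N$ permute, we have $|\alpha\vee\beta:\beta|=|\alpha:\alpha\wedge\beta|$. Grouping the joinands of $\sigma$ by their primes, we therefore get $\sigma=\sigma_p\vee\sigma_q$, where $|\sigma_p:0|$ and $|\sigma:\sigma_q|$ are powers of $p$, while $|\sigma_q:0|$ and $|\sigma:\sigma_p|$ are powers of $q$. The direct decomposition of $\m N/\sigma$ gives congruences $\tau_p,\tau_q\geq\sigma$ with join $1_{\m N}$, such that $|\tau_p:\sigma|$ is a power of $p$ and $|\tau_q:\sigma|$ is a power of $q$. Then $|\tau_p:\sigma_q|$ is a power of $p$, so $\tau_p$ is thin, with $k=1$ and $\delta_1=\sigma_q$. By symmetry $\tau_q$ is thin as well.
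\end{proof}

\section{Dichotomies and quotients}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Suppose first that $\m A$ is not a direct product of a nilpotent algebra and a DL-like one. By Theorem~\ref{thm-main}(1), $\Csat(\m A)$ is \NP-complete, and hence so is $\MCsat(\m A)$. All four items then hold. So let $\m A=\m N\times\m D$ with $\m N$ nilpotent and $\m D$ DL-like. Lemma~\ref{lm-star} applies to this product.

For (1) we use three facts from \cite[Section 10]{IK}: $\MCsat(\m D)$ is in \PT; $\MCsat(\m N)$ is in \PT{} if $\m N$ is affine; and otherwise $\MCsat(\m N)$ is \NP-complete, by a theorem of Larose and Z\'adori \cite{LZ}. In the affine case we solve the two factors separately. In the other case Lemma~\ref{lm-star} transfers the hardness to $\m A$.

In (2) the factor $\m N$ is trivial, and in (3) it has prime power order. In both cases it is supernilpotent, so Theorem~\ref{thm-ik}(2) applies.

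For (4), Lemma~\ref{lm-star} gives $\m A/\theta\cong\m N/\theta'\times\m D/\theta''$. Equations over the second factor are decidable in polynomial time by Theorem~\ref{thm-ik}(2). For the first factor, lift an equation $g_1=g_2$ to $\m N$ and fix $o\in N$. By Proposition~\ref{prp-comm}(2), applied to $\m N/\theta'$, the equation is solvable modulo $\theta'$ exactly when one of the equations
\[
d(g_1,g_2,o)=c,\qquad c\in o/\theta',
\]
is solvable in $\m N$. By Lemma~\ref{lm-star}, each of these is a single query to $\Csat(\m A)$.
\end{proof}

\end{document}
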